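\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}

\def\AA{\mathbb{A}}\def\CC{\mathbb{C}}\def\FF{\mathbb{F}}\def\LL{\mathbb{L}}
\def\PP{\mathbb{P}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\Gm{\mathbb{G}_m}\def\Ql{\mathbb{Q}_\ell}\def\Qbar{\overline{\mathbb{Q}}}
\def\cC{\mathcal{C}}\def\cF{\mathcal{F}}\def\cH{\mathcal{H}}\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cN{\mathcal{N}}
\def\cP{\mathcal{P}}\def\cR{\mathcal{R}}
\def\frG{\mathfrak{G}}\def\hatG{\widehat{G}}\def\hatT{\widehat{T}}
\def\bi{\mathbf{i}}\def\bn{\mathbf{n}}\def\sM{\mathsf{M}}\def\upH{\mathrm{H}}
\def\Kl{\mathrm{Kl}}\def\AS{\mathrm{AS}_\psi}\def\IC{\mathrm{IC}}
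\def\geom{\mathrm{geom}}\def\Gr{\mathrm{Gr}}\def\HT{\mathrm{HT}}
\def\Hom{\mathrm{Hom}}\def\Ext{\mathrm{Ext}}\def\Sym{\mathrm{Sym}}
\def\SL{\mathrm{SL}}\def\Gal{\mathrm{Gal}}\def\Fl{\mathrm{Fl}}

\title[Varieties of minimal dimension for Kloosterman moments]{Varieties of minimal dimension for moments of Kloosterman sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yun attached Galois representations of $\QQ$ to the moments of the Kloosterman sheaves of any simple group. For a sheaf of weight $w$, he found them as subquotients in the cohomology of a smooth projective variety of dimension $w-1$. We lower the dimension to $w+1-2h$, where $h$ is the Coxeter number, and obtain direct summands instead of subquotients. We also show that this dimension is the smallest possible, for every group and every nonzero moment. The proof constructs a birational action of an $h$-dimensional torus on the varieties that define the Kloosterman sheaves, using the McKay correspondence.
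\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Kloosterman sheaves and their moments}
Let $G$ be a split simple adjoint group, $\hatG$ its Langlands dual group and $h$ their Coxeter number. For each prime $p\ne\ell$, Heinloth, Ng\^o and Yun \cite{HNY} attach to a representation $V$ of $\hatG$ an $\ell$-adic local system $\Kl^V$ on $\mathbb{G}_{m,\FF_p}$. For the standard representation of $\SL_h$, its Frobenius trace at $t$ is, up to sign, the Kloosterman sum
\[
\sum_{x_1\cdots x_h=t}\psi(x_1+\cdots+x_h).
\]
Let $V$ be irreducible with highest weight $\lambda$, and put $w=\langle2\rho,\lambda\rangle$. As in \cite{Yun}, we normalize $\Kl^V$ to be pure of weight $w$. Its moment is the Frobenius module
\[
M^V_{!*,\FF_p}=\mathrm{Im}\bigl(\upH^1_c(\mathbb{G}_{m,\overline{\FF}_p},\Kl^V)\to\upH^1(\mathbb{G}_{m,\overline{\FF}_p},\Kl^V)\bigr).
\]
Let $\hatG^{\geom}\subset\hatG$ be the geometric monodromy group for large $p$. Yun proved that the moments for different $p$ are governed by one Galois representation.

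\begin{theorem}[Yun {\cite[Theorem 1.3.1, Corollary 3.3.5]{Yun}}]\label{th:Yun}
Suppose $V^{\hatG^{\geom}}=0$. For each $\ell$ there is a $\Ql$-representation $M_\ell$ of $\Gal(\Qbar/\QQ)$ with the following properties.
\begin{enumerate}
\item[(a)] It has an equivariant $(-1)^{w+1}$-symmetric perfect pairing with values in $\Ql(-w-1)$.
\item[(b)] If $p\neq\ell$ and $\Kl^V$ has no geometrically trivial subquotient in characteristic $p$, then $M^V_{!*,\FF_p}$ embeds in $\Ql(\mu_p)\otimes\mathrm{Im}(M_\ell^{\cI_p}\to(M_\ell)_{\cI_p})$, where $\cI_p$ is the inertia group. For large $p$, $M_\ell$ is unramified and the embedding is an isomorphism.
\item[(c)] It is a subquotient of $\upH^{w-1}(X_{\Qbar},\Ql)(-1)$ for a smooth projective variety $X$ over $\QQ$ of dimension $w-1$, independent of $\ell$.
\end{enumerate}
\end{theorem}

\subsection{The dimension of the variety}
For $\hatG=\SL_h$, Fres\'an, Sabbah and Yu \cite{FSY} and Qin \cite{Qin2} give other models. They are hypersurfaces in tori, of dimension at least $w-1$. The classical examples need less. The $\Sym^5$-moment for $\SL_2$ comes from a surface \cite{PTV}, and the $\Sym^6$-moment comes from a threefold \cite{HSVV}.

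The Hodge numbers $h^{a,b}$ computed for symmetric powers in \cite{FSY} and \cite{Qin1} vanish for $a<h$. The generalized Hodge conjecture \cite{Groth} then predicts that these motives, twisted by $\QQ(h)$, occur in varieties of dimension $w+1-2h$. We prove this prediction, and we prove it for all $\hatG$ and $V$.

\subsection{The main result}
We use Nori motives over $\QQ$. A reader interested only in Galois representations may read $\sM$ below as the family $\{M_\ell\}$.

\begin{theorem}[proved in \S\ref{ss:pf1} and \S\ref{ss:pf2}]\label{th:main}
Suppose $V^{\hatG^{\geom}}=0$, and put $n=w+1-2h$. There is a pure motive $\sM$ over $\QQ$ of weight $w+1$ whose realizations $M_\ell$ satisfy \textup{(a)} and \textup{(b)} of Theorem \ref{th:Yun}, and which has the following properties.
\begin{enumerate}
\item\label{main1} There is a smooth projective variety $X$ over $\QQ$ of dimension $n$ such that $\sM$ is a direct summand of $\upH^n(X)(-h)$. Thus $M_\ell$ is a direct summand of $\upH^n(X_{\Qbar},\Ql)(-h)$ for every $\ell$. If $n<0$, this means $\sM=0$.
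\item\label{main2} If $w>2h$, then $h$ and $w+1-h$ are Hodge--Tate weights of $M_\ell$, each with multiplicity one. Whenever $M_\ell\neq0$, no Tate twist of $M_\ell$ is a subquotient of the cohomology of a smooth projective variety of dimension less than $n$.
\end{enumerate}
If $V$ is irreducible under $\hatG^{\geom}$, then $M_\ell$ is the representation constructed in \cite{Yun}. In general the two have the same semisimplification.
\end{theorem}

For $E_8$, the theorem lowers the dimension in Theorem \ref{th:Yun}(c) by $58$. It also explains why the modular forms attached to two-dimensional moments in \cite{Yun} and \cite{Qin2} all have weight $w+2-2h$. The projector onto $\sM$ is a morphism of Nori motives. We do not prove that it is given by an algebraic cycle.

\begin{cor}[proved in \S\ref{ss:pf1}]\label{c:main}
\begin{enumerate}
\item[]
\item For every prime $p$ as in Theorem \ref{th:Yun}\textup{(b)}, ramified or not, each Frobenius eigenvalue on $M^V_{!*,\FF_p}$ is $p^h$ times an algebraic integer.
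\item If $w=2h-1$, then $M_\ell(h)$ has finite image. If $w=2h$, then $M_\ell(h)$ is the $\upH^1$ of an abelian variety over $\QQ$ independent of $\ell$.
\end{enumerate}
\end{cor}

The proof has two ingredients. The first is geometric. The sheaf $\Kl^V$ is defined by a variety $\frG_\lambda$ of dimension $w+1$, with a $\Gm$-action that we call the dilation and two functions $t$ and $F$ (see \S\ref{ss:F}). These data turn out to have the shape of the classical Kloosterman sum.

\begin{theorem}[proved in \S\ref{ss:pfsplit}]\label{th:split}
Let $\lambda\neq0$. There are a variety $Z$ over $\QQ$, a morphism $s:Z\to\Gm$ and a birational map $\frG_\lambda\dashrightarrow\Gm^h\times Z$ under which
\[
F=x_1+\cdots+x_h,\qquad t=s\,x_1\cdots x_h,
\]
and the dilation scales the coordinates $x_j$ of $\Gm^h$ and fixes $Z$.
\end{theorem}

In type $A$ this comes from the evident action of a torus of dimension $r+1=h$, where $r$ is the rank of $G$ \cite[\S2.6]{Yun}. In the other types $r+1<h$. We obtain the missing directions as Hamiltonian flows of functions that Lusztig \cite{Lu} and Geiss, Leclerc and Schr\"oer \cite{GLS1,GLS2} attach to modules over preprojective algebras. Similar decompositions of a potential are familiar from mirror symmetry for complete intersections \cite{BCKS}.

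The second ingredient is Deligne's fiber functor for convolution on $\Gm$ \cite{Katz}. It is exact, and convolution with the Artin--Schreier sheaf changes it by a Tate twist. Theorem \ref{th:split} provides $h$ such convolutions. As in \cite{Yun}, the homogeneity of $F$ lets us carry out the argument over $\QQ$.

\subsection{Convention}
Varieties may be disconnected. Functors on sheaves are derived, and Frobenius means geometric Frobenius. In characteristic $p$ we extend coefficients to $\overline{\QQ}_\ell$, and $\AS$ is the Artin--Schreier sheaf. The symbol $\LL$ is the class of $\QQ(-1)$ in any Grothendieck group, and $\Ql(-1)$ has Hodge--Tate weight $1$. We write $\cI_0$ and $\cI_\infty$ for the inertia groups at $0,\infty\in\PP^1$. References to \cite{Yun} use the arXiv numbering.

\section{A torus action on the varieties $\frG_\lambda$}
In this section we prove Theorem \ref{th:split}. We recall the construction of $\Kl^V$ in \S\ref{ss:F} and study its birational invariance in \S\ref{ss:bir}. In \S\ref{ss:poisson}--\S\ref{ss:mckay} we construct commuting flows on a pro-unipotent group. In \S\ref{ss:pfsplit} we specialize them to $\frG_\lambda$.

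\subsection{Construction of Kloosterman sheaves}\label{ss:F}
We follow \cite[\S2.2, \S2.6]{Yun}. Let $z$ be the coordinate on $\PP^1$. A pair of opposite Borel subgroups of $G$ defines Iwahori subgroups at $\infty$ and at $0$. Let $U$ be the pro-unipotent radical of the first, and let $\mathbf{I}_0$ be the second.

Let $\alpha_i$, $i\in I=\{0,\dots,r\}$, be the simple affine roots, and let $\delta=\sum m_i\alpha_i$ be the null root. Then $\sum m_i=h$. The root subgroups $u_i(a)$ of the $\alpha_i$ generate a dense subgroup of $U$. The opposite root subgroups $v_i(b)$ are polynomial in $z$ and lie in $\mathbf{I}_0$. Let $f_i:U\to\mathbb{G}_a$ be the homomorphism with $f_i(u_j(a))=\delta_{ij}a$, and put $F=\sum f_i$.

Let $\frG$ classify pairs $(t,g)$, where $t\in\Gm$ and $g:\PP^1-\{0,t\}\to G$ is a morphism whose expansion at $\infty$ lies in $U$ and whose expansion at $0$ normalizes $\mathbf{I}_0$. It is open in the Beilinson--Drinfeld Grassmannian over $\Gm$. Let $\frG_\lambda\subset\frG_{\le\lambda}$ be its intersections with the orbit of type $\lambda$ and with the closure of that orbit. Then $\frG_\lambda$ is smooth and geometrically irreducible of dimension $w+1$. Let $\IC$ be the perverse intersection complex of $\frG_{\le\lambda}$. In characteristic $p$,
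\begin{equation}\label{eq:Kl}
\Kl^V[1]=t_!(\IC\otimes F^*\AS).
\end{equation}

The maximal torus of $G$ and the rotation of $z$ act on $U$ and on $\frG$. We write $|\phi|$ for the degree of a homogeneous function, an element of the affine root lattice. We have $|f_i|=\alpha_i$ and $|t|=\delta$. The \emph{dilation} is the one-parameter subgroup on which every $\alpha_i$ has weight $1$. For the dilation, $F$ has weight $1$ and $t$ has weight $h$.

\subsection{Birational invariance}\label{ss:bir}
Here we work over $\FF_p$ and assume $\lambda\ne0$. The monodromy at $0$ is regular unipotent in $\hatG$ \cite[Theorem 1]{HNY}, so it has a Jordan block of size $w+1$ on $V$. Since $\Kl^V$ is geometrically semisimple, some irreducible subquotient $\cF$ of $\Kl^V$ over $\FF_p$ has such a block.

Let $Y$ be a variety with functions $t:Y\to\Gm$ and $F:Y\to\AA^1$, and let $\cK$ be a complex on $Y$. We say that $\cF$ \emph{occurs in} $(Y,\cK)$ if, over a dense open subset of $\Gm$, it is a subquotient of a cohomology sheaf of $t_!(\cK\otimes F^*\AS)$.

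\begin{lemma}\label{l:bir}
\begin{enumerate}
\item[]
\item $\cF$ does not occur in $(Y,\Ql(-k))$ if $\dim Y\le w$ and $k\ge0$. It does not occur in $(Y,\IC|_Y)$ if $Y$ is a proper closed subset of $\frG_{\le\lambda}$.
\item $\cF$ occurs in $(Y,\Ql)$ if $Y$ is irreducible and $(Y,t,F)$ is birational to $(\frG_\lambda,t,F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Deligne's integrality theorem \cite[5.2.2]{SGA7}. For an integral sheaf on a variety of dimension $\le d$ over $\FF_q$, the Frobenius eigenvalues on $\upH^i_c$ are algebraic integers, and they are divisible by $q^{i-d}$ if $i\ge d$.

Suppose $\cF$ occurs in degree $i$ in $(Y,\Ql(-k))$, with $\dim Y\le w$. The general fiber of $t$ has dimension $\le w-1$. If $k=0$, then $i\ge w$, because $\cF$ has weight $w$. Hence for any $k\ge0$ the sheaf $\cF(1)$ is integral on a dense open $C\subset\Gm$, and so is $\upH^1_c(C_{\overline{\FF}_p},\cF(1))$. This group contains $\cF^{\cI_0}(1)$, since $\cF$ has no geometric invariants. By \cite[1.8.4]{WeilII}, the block of size $w+1$ gives an eigenvalue of weight $-2$ on $\cF^{\cI_0}(1)$. An algebraic integer cannot have negative weight, so we have a contradiction.

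On each stratum $\frG_\mu$, the cohomology sheaves of $\IC$ are successive extensions of sheaves $\Ql(-k)$ with $k\ge0$ \cite{KL}. This gives the rest of (1). Part (2) follows from (1), \eqref{eq:Kl} and the excision sequences for a common open subset.
\end{proof}

\subsection{The Poisson bracket}\label{ss:poisson}
We return to the base field $\QQ$. Let $A=\QQ[U]$, and fix an invariant form $(\ ,\ )$ on the affine root lattice. A word $\bi=(i_1,\dots,i_m)$ in $I$ gives a map
\[
u_\bi:\AA^m\to U,\qquad a\mapsto u_{i_1}(a_1)\cdots u_{i_m}(a_m).
\]
Give $\AA^m$ the Poisson bracket
\begin{equation}\label{eq:chart}
\{a_k,a_l\}=\tfrac12(\alpha_{i_k},\alpha_{i_l})\,a_ka_l\qquad(k<l).
\end{equation}
Let $\partial_i$ be the vector field on $U$ given, with $\epsilon^2=0$, by
\begin{equation}\label{eq:dress}
g\mapsto\alpha_i^\vee(1-\epsilon f_i(g))\,v_i(-\epsilon)\,g\,v_i(\epsilon).
\end{equation}
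The next lemma describes the standard Poisson structure on $U$. The maps $u_\bi^*$ are the classical limits of Feigin's homomorphisms \cite{Be}.

\begin{lemma}\label{l:poisson}
There is a unique Poisson bracket on $A$ for which every $u_\bi$ is a Poisson map. For homogeneous $\phi$,
\begin{equation}\label{eq:fi}
\{\phi,f_i\}=-\tfrac12(\alpha_i,\alpha_i)\,\partial_i\phi-\tfrac12(|\phi|,\alpha_i)f_i\phi .
\end{equation}
The space $A$ is spanned by the elements obtained from $1$ by repeatedly multiplying by the $f_i$ and bracketing with the $f_i$.
\end{lemma}
\begin{proof}
The maps $u_\bi^*$ embed $A$ in the Poisson algebra $\prod_\bi\QQ[a_1,\dots,a_m]$. The subgroup $v_i$ commutes with $u_j$ for $j\ne i$, and
\[
u_i(a)v_i(\epsilon)=v_i(\epsilon)\,\alpha_i^\vee(1+a\epsilon)\,u_i(a-a^2\epsilon).
\]
Moving $v_i(\epsilon)$ to the left through $u_\bi(a)$, we see that $\partial_i$ is induced by
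\[
\partial_ia_k=-a_k\Bigl(\delta_{i,i_k}a_k+\langle\alpha_{i_k},\alpha_i^\vee\rangle\sum_{l>k,\ i_l=i}a_l\Bigr).
\]
Since $u_\bi^*f_i=\sum_{i_l=i}a_l$, formula \eqref{eq:fi} holds for $\phi=a_k$, and hence for all $\phi$. In particular $\{f_i,A\}\subset A$.

Every element of $A$ is a matrix coefficient $\phi_v(g)=\langle v_\Lambda^*,gv\rangle$ of an integrable module of the affine Kac--Moody algebra, with sufficiently dominant highest weight $\Lambda$. The $i$-th lowering operator sends $\phi_v$ to $\partial_i\phi_v+\langle\Lambda,\alpha_i^\vee\rangle f_i\phi_v$. These operators generate the module from $v_\Lambda$, so \eqref{eq:fi} gives the spanning assertion. The Leibniz and Jacobi identities now give $\{A,A\}\subset A$.
\end{proof}

\begin{lemma}\label{l:leaf}
Let $\lambda\neq0$, and let $K$ be the function field of $\frG_\lambda$. Then $K$ is the fraction field of $A/\mathfrak p$ for a homogeneous Poisson ideal $\mathfrak p$, and $\{t,K\}=0$.
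\end{lemma}
\begin{proof}
The expansion at $\infty$ determines $g$, and $t$ is the only pole of $g$ in $\Gm$. So $\frG_\lambda\to U$ is injective on geometric points, and $K$ is the fraction field of the image $A/\mathfrak p$ of $A$.

The operation \eqref{eq:dress} multiplies $g$ on both sides by elements of $\mathbf{I}_0$ that are polynomial in $z$. It therefore defines a vector field on $\frG_\lambda$ that kills $t$. By \eqref{eq:fi} and $(\delta,\alpha_i)=0$, we get $\{\mathfrak p,f_i\}\subset\mathfrak p$ and $\{t,f_i\}=0$. The spanning assertion of Lemma \ref{l:poisson} finishes the proof.
\end{proof}

Let $\cH\in A$ be homogeneous and nonzero. A homogeneous unit $H$ of $A[\cH^{-1}]$ and a linear form $\kappa$ on the root lattice define a derivation
\begin{equation}\label{eq:ham}
D_{H,\kappa}(\phi)=\kappa(|\phi|)\,\phi-\{H,\phi\}/H.
\end{equation}
We call it a \emph{Hamiltonian derivation of level} $\kappa(\delta)$. Such derivations form a group under addition, and they are also derivations of the bracket. Two of them, $D_{H,\kappa}$ and $D_{H',\kappa'}$, commute if $\{H,H'\}/HH'$ is a constant.

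\subsection{Preprojective algebras}\label{ss:preproj}
In this subsection $G$ is simply laced and $(\alpha_i,\alpha_i)=2$. Let $\Pi$ be the complex preprojective algebra of the affine Dynkin diagram, and let $S_i$ be its simple module at the node $i$. Let $L$ and $N$ be finite-dimensional nilpotent $\Pi$-modules. We write $|L|$ for the dimension vector and $\hom(L,N)$ for $\dim\Hom(L,N)$.

The groups $\Hom(L,N)$ and $\Ext^1(L,N)$ are the $\upH^0$ and $\upH^1$ of the standard complex
\[
C(L,N):\quad\bigoplus_i\Hom_\CC(L_i,N_i)\to\bigoplus_{i\to j}\Hom_\CC(L_i,N_j)\to\bigoplus_i\Hom_\CC(L_i,N_i).
\]
The trace pairing identifies the dual of $C(L,N)$ with $C(N,L)[2]$. In particular, $\Ext^1(L,N)$ is dual to $\Ext^1(N,L)$ \cite{CB,GLS1}.

Fix a word $\bi$. Let $\Fl_\bn(L)$ be the variety of chains of submodules $L=L^0\supset\dots\supset L^m=0$ with $L^{k-1}/L^k\cong S_{i_k}^{n_k}$. There is a function $\varphi_L\in A$ of degree $|L|$ such that, for every $\bi$,
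\[
\varphi_L(u_\bi(a))=\sum_\bn\chi(\Fl_\bn(L))\,a^\bn;
\]
see \cite{Lu} and \cite[\S6]{GLS2}. We have $\varphi_{S_i}=f_i$. If $\dim\Ext^1(L,N)=1$, let $E$ and $E'$ be the nonsplit extensions in the two directions. The multiplication formula of \cite{GLS1} gives
\begin{equation}\label{eq:GLS}
\varphi_L\varphi_N=\varphi_E+\varphi_{E'}.
\end{equation}
We also need a Poisson analog of the $q$-commutation relations of \cite{GLS3}; compare \cite{CXX}.

\begin{lemma}\label{l:commute}
If $\Ext^1(L,N)=0$, then
\[
\{\varphi_L,\varphi_N\}=\bigl(\hom(L,N)-\tfrac12(|L|,|N|)\bigr)\varphi_L\varphi_N.
\]
\end{lemma}
\begin{proof}
Take chains $L^\bullet\in\Fl_\bn(L)$ and $N^\bullet\in\Fl_{\bn'}(N)$. In $C=C(L,N)$, let $C_0$ be the subcomplex of maps sending each $L^k$ into $N^k$. Let $C_1\subset C_0$ consist of those sending each $L^{k-1}$ into $N^k$.

The chains in $L\oplus N$ with image $L^\bullet$ in $L$ and intersection $N^\bullet$ with $N$ are the graphs of compatible homomorphisms $L^k\to N/N^k$. They form the vector space $\upH^0(C/C_0)$. Let $d$ be its dimension, and let $d'$ be the dimension obtained by exchanging $L$ and $N$. By duality, $d'=\dim\upH^2(C_1)$.

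Since $\upH^1(C)=0$, the long exact sequence of $C_0\subset C$ gives
\[
d=\hom(L,N)-\chi(C_0)+\dim\upH^2(C_0).
\]
The diagram has no loops, so $C_0/C_1$ vanishes in degree $1$. In degrees $0$ and $2$ it has dimension $e=\sum n_kn'_k$. Hence $\dim\upH^2(C_0)=d'+e$. Write $\{a^\bn,a^{\bn'}\}=b(\bn,\bn')a^{\bn+\bn'}$. By \eqref{eq:chart},
\[
\chi(C_0)=\sum_{k\le l}n_kn'_l(\alpha_{i_k},\alpha_{i_l})=e+\tfrac12(|L|,|N|)+b(\bn,\bn').
\]
Therefore
\begin{equation}\label{eq:dd}
d-d'=\hom(L,N)-\tfrac12(|L|,|N|)-b(\bn,\bn').
\end{equation}

Fix $\bn''$. Divide $\bigsqcup_{\bn+\bn'=\bn''}\Fl_\bn(L)\times\Fl_{\bn'}(N)$ into strata $\Sigma$ over which both families of vector spaces are vector bundles. Computing the virtual Poincar\'e polynomial of $\Fl_{\bn''}(L\oplus N)$ in the two ways gives
\[
\sum_\Sigma P_\Sigma(q)(q^{2d}-q^{2d'})=0.
\]
The derivative at $q=1$ gives $\sum_\Sigma\chi(\Sigma)(d-d')=0$. By \eqref{eq:dd}, this is the coefficient of $a^{\bn''}$ in the asserted identity.
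\end{proof}

\subsection{Hamiltonians from the McKay correspondence}\label{ss:mckay}
Now $G$ is arbitrary. Up to isogeny, write $G$ as the fixed group of a pinned automorphism $\sigma$ of a simply laced group $G'$. We take $G'=G$ if $G$ is simply laced. For $B_k,C_k,F_4,G_2$ we take $D_{k+1},A_{2k-1},E_6,D_4$ respectively. Then $U=U'^\sigma$. Each $i\in I$ is a $\sigma$-orbit of pairwise nonadjacent nodes of the affine diagram of $G'$.

Let $\Gamma\subset\SL_2(\CC)$ be the finite group with this diagram, and let $\tau_c$ be its irreducible representation at the node $c$. Then $m_i=\sum_{c\in i}\dim\tau_c$. Put $R=\CC[\xi,\eta]=\bigoplus R_d$. Modules over the preprojective algebra of $G'$ are the same as $\Gamma$-equivariant $R$-modules, compatibly with gradings \cite{CBH}. The projective module at $c$ is $R\otimes\tau_c$. Let $d(c)$ be the distance from $c$ to the node $0$.

Fix $i$ with $m_i\ge2$, and put $d=d(c)$ for $c\in i$. The shortest path from $0$ to $c$ is unique, so $\tau_c$ occurs once in $R_d$. Let $W_i=\bigoplus_{c\in i}\tau_c\subset R_d$. It has dimension $m_i$.

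Let $1\le j<m_i$. The diagrams show that $R_{j-1}$ is irreducible. It corresponds to a $\sigma$-fixed node $b_j$ with $d(b_j)=j-1<d$. Taking all partial derivatives of order $j-1$ gives an equivariant map $R_d\to R_{d-j+1}\otimes R_{j-1}$. Define
\[
H_{i,j}=\mathrm{coker}(R\otimes W_i\to R\otimes R_{j-1}).
\]
This is the quotient of the projective module at $b_j$ by the shortest paths to the nodes of $i$. Its isomorphism class is therefore fixed by $\sigma$. For $j\le k<m_i$, differentiation and Euler's identity give a map $H_{i,k}\to H_{i,j}$ compatible with the two presentations by $R\otimes W_i$.

\begin{lemma}\label{l:H}
\begin{enumerate}
\item[]
\item $H_{i,j}$ is finite-dimensional and nilpotent.
\item $\Ext^1(H_{i,j},S_c)$ has dimension $1$ if $c\in i$, and vanishes otherwise. The maps $H_{i,k}\to H_{i,j}$ induce isomorphisms on $\Ext^1(-,S_c)$.
\item $\Ext^1(H_{i,j},H_{i',j'})=0$ for all $(i,j)$ and $(i',j')$.
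\end{enumerate}
\end{lemma}
\begin{proof}
(1) The module is graded, so it suffices to show that its presentation is surjective away from the origin. This means that at every point of $\PP^1$ the linear system $W_i$ attains the vanishing orders $0,\dots,j-1$. In types $B,C,D$ we have $W_i=\langle\xi^d,\eta^d\rangle$ and $j=1$, and this is clear. It is also clear when $W_i=R_d$. The remaining cases are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
$G$ & $(m_i,d)$ & $m_i(d+1-m_i)$ & smallest $\Gamma$-orbit in $\PP^1$\\\hline
$E_6$, $F_4$ & $(2,3),(2,4)$ & $4,6$ & $4$\\
$E_7$ & $(3,4),(2,4),(2,5)$ & $6,6,8$ & $6$\\
$E_8$ & $(4,6),(3,6),(2,7)$ & $12,12,12$ & $12$\\\hline
\end{tabular}
\end{center}
The Wronskian of $W_i$ has a $\Gamma$-stable divisor of degree $m_i(d+1-m_i)$. This is less than twice the size of any orbit, so its zeros are simple. If the vanishing orders at a point are $\nu_0<\dots<\nu_{m_i-1}$, the Wronskian vanishes there to order $\sum(\nu_k-k)$. Hence $\nu_k=k$ for $k\le m_i-2$, as required.

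(2) The image of $R\otimes W_i$ lies in $(\xi,\eta)R\otimes R_{j-1}$ and is minimally generated by $W_i$. Thus $\Ext^1(H_{i,j},S_c)=\Hom_\Gamma(W_i,\tau_c)$, compatibly with changing $j$.

(3) Write $H$ and $H'$ for the two modules. Place the generators of each $R\otimes\tau_c$ in degree $d(c)$. Both presentations then have degree $0$. If $\tau_c$ occurs in $R_e\otimes\tau_b$, then $e\ge d(c)-d(b)$. So the $\tau_c$-isotypic part of $H'$ lies in degrees $\ge d(c)$. Hence $\Ext^1(H,H')$, which is a subquotient of $\Hom_\Gamma(W_i,H')$, lies in degrees $\ge0$. The same holds for $\Ext^1(H',H)$.

A class of degree $e$ is represented in $C^1(H,H')$ by linear maps of degree $e+1$. So the trace duality pairs degree $e$ in $\Ext^1(H,H')$ with degree $-2-e$ in $\Ext^1(H',H)$. Both groups must vanish.
\end{proof}

\begin{prop}\label{p:universal}
For a suitable $\cH$, there are commuting Hamiltonian derivations $\theta_1,\dots,\theta_h$ of $A[\cH^{-1}]$, all of level $1$, such that:
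\begin{enumerate}
\item $\sum\theta_j$ generates the dilation;
\item the elements $x_k=\theta_kF$ satisfy $\theta_jx_k=\delta_{jk}x_k$;
\item every element of $A$ is a finite sum of common eigenvectors of the $\theta_j$ with integer eigenvalues.
\end{enumerate}
\end{prop}
\begin{proof}
We first work on $U'$. Write $\beta_c$ for the coefficient of $\alpha_c$ in $\beta$. For $1\le j<m_i$, let $D_{i,j}$ be the derivation \eqref{eq:ham} attached to the function $\varphi_{H_{i,j}}$ and the form
\[
\kappa(\beta)=\beta_{b_j}-\tfrac12(|H_{i,j}|,\beta).
\]
For every $i\in I$, put $D_{i,0}=0$ and $D_{i,m_i}=D_{1,\kappa}$ with $\kappa(\beta)=\sum_{c\in i}\beta_c$. Then $D_{i,j}$ has level $j$. By Lemmas \ref{l:commute} and \ref{l:H}(3), all the $D_{i,j}$ commute. For $1\le j<m_i$, Lemma \ref{l:commute} also gives
\begin{equation}\label{eq:eigen}
D_{i,j}\varphi_N=\bigl(\dim N_{b_j}-\hom(H_{i,j},N)\bigr)\varphi_N\quad\text{if }\Ext^1(H_{i,j},N)=0.
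\end{equation}
In particular $D_{i,j}f_c=0$ for $c\notin i$, and this holds for $j=0,m_i$ as well.

Let $c\in i$, and drop $i$ from the notation. We claim that
\begin{equation}\label{eq:nested}
D_kD_jf_c=D_jf_c\qquad(0\le j\le k\le m_i).
\end{equation}
This is clear if $j=0$ or $k=m_i$. Otherwise, consider the nonsplit extensions
\[
0\to S_c\to E\to H_j\to0,\qquad 0\to H_j\to E'\to S_c\to0.
\]
By \eqref{eq:GLS}, $f_c=\varphi_E/\varphi_{H_j}+\varphi_{E'}/\varphi_{H_j}$.

Apply $\Hom(H_k,-)$ to the first sequence. By Lemma \ref{l:H}(2), the map $\Hom(H_k,H_j)\to\Ext^1(H_k,S_c)$ is onto. Also $\Hom(H_k,S_c)=0$, since $c\ne b_k$. Hence $\Ext^1(H_k,E)=0$ and $\hom(H_k,E)=\hom(H_k,H_j)-1$. By \eqref{eq:eigen}, $D_k$ fixes $\varphi_E/\varphi_{H_j}$. This includes the case $k=j$.

Applying $\Hom(-,H_j)$ to the second sequence gives $\Ext^1(E',H_j)=0$, so $\Ext^1(H_j,E')=0$. Also $\hom(H_j,E')=\hom(H_j,H_j)$. So $D_j$ kills $\varphi_{E'}/\varphi_{H_j}$. Thus $D_jf_c=\varphi_E/\varphi_{H_j}$, and \eqref{eq:nested} follows.

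Take for the $\theta$'s the $h$ differences $\theta_{i,j}=D_{i,j}-D_{i,j-1}$, $1\le j\le m_i$. They have level $1$ and satisfy (1). For $c\in i$ we have $f_c=\sum_j\theta_{i,j}f_c$. By \eqref{eq:nested} and commutativity, the $j$-th term is fixed by $\theta_{i,j}$ and killed by the other $\theta$'s. The sums of common eigenvectors with integer eigenvalues form a Poisson subalgebra containing the $f_c$. So Lemma \ref{l:poisson} gives (3) on $U'$.

It remains to restrict to $U$. A chart $u_\bi$ of $U$ is obtained from a chart of $U'$ by replacing each letter $i_k$ with the nodes $c\in i_k$ and making their coordinates equal.

No function $\varphi_H$ vanishes on $U$. Indeed, let $\bi$ run through $I$ sufficiently many times. There is a unique chain in $H$ that takes, at each step $k$, the largest quotient supported on $i_k$. It gives the lexicographically largest monomial of $\varphi_H(u_\bi(a))$, with coefficient $1$.

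Choose the form on the root lattice of $G$ by identifying $\alpha_i$ with the average of the $\alpha_c$, $c\in i$. At a point of the chart of $U$, a $\sigma$-invariant function has equal partial derivatives in the coordinates of one orbit. So \eqref{eq:chart} gives $\{H,\phi\}|_U=\{H|_U,\phi|_U\}$ for $\sigma$-invariant $H$. All our functions and forms $\kappa$ are $\sigma$-invariant. Hence the $\theta_{i,j}$ restrict to Hamiltonian derivations of level $1$ on $U$. Since $f_c|_U=f_i$ for $c\in i$, they satisfy (1)--(3).
\end{proof}

\subsection{Proof of Theorem \ref{th:split}}\label{ss:pfsplit}
The function $\cH$ may vanish on $\frG_\lambda$, so we cannot simply restrict the flows. We pass to a limit instead.

Choose a word $\bi$ such that $\cH(g\,u_\bi(a))$ is not identically zero on $\frG_\lambda\times\AA^m$. Give the field $K(a_1,\dots,a_m)$ the bracket that extends those of Lemma \ref{l:leaf} and \eqref{eq:chart} and satisfies $\{\phi,a_k\}=\frac12(|\phi|,\alpha_{i_k})\phi a_k$ for homogeneous $\phi\in K$. By concatenation of words, the homomorphism
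\[
A[\cH^{-1}]\to K(a_1,\dots,a_m),\qquad\phi\mapsto\phi(g\,u_\bi(a)),
\]
preserves brackets and degrees. Formula \eqref{eq:ham} therefore defines compatible derivations $\theta_j$ on the target. The element $t$ is Poisson central there and has degree $\delta$, so $\theta_jt=t$.

Let $\nu$ be the valuation, trivial on $K$, that takes the lexicographically lowest exponent in $a_1,\dots,a_m$. Its residue field is $K$. We have $\nu(\{\phi,\phi'\})\ge\nu(\phi)+\nu(\phi')$, and hence $\nu(\theta_j\phi)\ge\nu(\phi)$. So the $\theta_j$ induce derivations of $K$, which we again call $\theta_j$.

An element $\phi\in A$ has $\nu(\phi)\ge0$, and its residue is its restriction to $\frG_\lambda$. Its eigencomponents are obtained from it by polynomials in the $\theta_j$, so they also have residues. By Lemma \ref{l:leaf} and Proposition \ref{p:universal}, the field $K$ is generated by common eigenvectors with integer eigenvalues. Moreover $\sum\theta_j$ generates the dilation, and in $K$ we have
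\[
F=\sum x_j,\qquad\theta_jx_k=\delta_{jk}x_k,\qquad\theta_jt=t.
\]

Suppose some $x_j$ is zero in $K$. Then $K'=\ker\theta_j$ contains $F$, and $K=K'(t)$ with $t$ transcendental over $K'$. So $\frG_\lambda$ is birational to a product $\Gm\times Z'$ on which $t$ is the first coordinate and $F$ is a function on $Z'$. Modulo a large prime, $t_!F^*\AS$ is geometrically constant for this model. This contradicts Lemma \ref{l:bir}(2).

Thus all $x_j$ are nonzero. Put $K_0=\bigcap\ker\theta_j$. The $x_j$ are algebraically independent over $K_0$, because distinct monomials have distinct eigenvalues. Every eigenvector with integer eigenvalues is a monomial times an element of $K_0$. Hence $K=K_0(x_1,\dots,x_h)$ and $s=t/(x_1\cdots x_h)\in K_0$. Take for $Z$ a smooth affine model of $K_0$ on which $s$ is a unit. \qed

\section{The motives attached to moments}
In this section we prove Theorem \ref{th:main}\eqref{main1}. We construct motives over $\QQ$, and check their exactness and vanishing properties modulo large primes.

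\subsection{Motivic sheaves}
We use the perverse Nori motives of Ivorra and Morel \cite{IM}. On a quasi-projective variety $Y$ over $\QQ$ they form an abelian category $\cM(Y)$ whose objects have finite length. For $Y=\mathrm{Spec}\,\QQ$ this is Nori's category. The derived categories $D(Y)$ have functors $f^*,f_*,f_!,f^!$ satisfying base change. For each $\ell$ there is an exact faithful realization in perverse $\Ql$-sheaves on $Y$, compatible with these functors. Objects have a weight filtration compatible with realization, the functor $\Gr^W$ is exact, and pure objects are semisimple.

A \emph{constituent} of an object of $D(Y)$ is a composition factor of one of its cohomology objects. The realizations of finitely many objects extend over some $\ZZ[1/N]$, and the four functors commute with reduction modulo large primes. We write $\cK_p$ for the reduction of $\cK$, and always take $p$ large enough for the objects at hand.

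\subsection{Homogeneous objects}
Let $j$ denote the inclusion $\Gm\to\AA^1$ in the variable $t$, or its product with any variety. Put
\[
\omega(\cK)=\mathbf{R}\Gamma_c(\AA^1,j_*\cK)
\]
for $\cK$ on $\Gm$. This is also the cohomology of the affine curve $\PP^1-\{0\}$ with coefficients in the extension of $\cK$ by zero. So $\omega$ is exact for the perverse $t$-structure, by Artin vanishing. Up to the inversion of $\Gm$, it is Deligne's fiber functor \cite[Chapter 3]{Katz}.

\begin{lemma}\label{l:fourier}
Let $\Gm^d$ act on $\Gm\times\AA^d$ over $\FF_p$, through a character on the first factor and by scaling the coordinates $x_1,\dots,x_d$ on the second. On complexes with equivariant perverse constituents, the functor
\[
\cK\mapsto t_!\bigl(\cK\otimes(x_1+\dots+x_d)^*\AS\bigr)
\]
is perverse $t$-exact and commutes with $j_*$.
\end{lemma}
\begin{proof}
The Fourier transform along $\AA^d$ is $t$-exact. It commutes with $j_*$, because its two versions agree \cite[\S1.3]{Laumon}. Our functor is its restriction to $(1,\dots,1)$, shifted by $[-d]$. Over the open orbit of the dual space, the transform of an equivariant complex is the pullback of this restriction under a smooth surjection of relative dimension $d$. Both assertions follow.
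\end{proof}

Let $\Gm$ act with weights $(h,1)$ on the plane with coordinates $(t,y)$, and put $S=\{t\ne0\}$. We call a motivic object on the plane, on $S$ or on the $y$-line \emph{homogeneous} if the realizations of its constituents are equivariant. For homogeneous $\cK$ on the plane or on $S$, put
\[
\widehat\cK=t_!(\cK_p\otimes y^*\AS).
\]
It vanishes exactly when $\cK_p$ is constant in the direction of $y$. This condition does not depend on the large prime $p$.

A simple homogeneous object on the $y$-line is either supported at $0$ or has geometrically constant realization. In the second case it is pulled back from $\mathrm{Spec}\,\QQ$, since the adjunction map is an isomorphism in realization. For homogeneous $\cK$ on the plane, define the motive
\[
E^i(\cK)=\text{the summand of }\Gr^W\,{}^p\upH^i(y_!\cK)\text{ supported at }0.
\]
The $E^i$ form a cohomological functor. The functor $\mathbf{R}\Gamma_c(\AA^1,-\otimes\AS)$ kills geometrically constant sheaves and is the identity on sheaves supported at $0$. Hence
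\begin{equation}\label{eq:Ep}
E^i(\cK)_p\cong\Gr^W\upH^i_c(\AA^1_{\overline{\FF}_p},\widehat\cK).
\end{equation}
Comparing the stalks of $y_!\cK$ at $0$ and $1$ gives, in the Grothendieck group of motives,
\begin{equation}\label{eq:Echi}
\sum_i(-1)^i[E^i(\cK)]=[\mathbf{R}\Gamma_c(\{y=0\},\cK)]-[\mathbf{R}\Gamma_c(\{y=1\},\cK)].
\end{equation}

For homogeneous $\cK\in D(S)$, Lemma \ref{l:fourier} and \eqref{eq:Ep} give
\begin{equation}\label{eq:Eomega}
E^i(j_*\cK)_p\cong\Gr^W\omega({}^p\upH^i\widehat\cK).
\end{equation}
Therefore $\Omega(\cK)=E^0(j_*\cK)$ depends only on ${}^p\upH^0\cK$. It is exact on homogeneous objects of $\cM(S)$, and it vanishes when $\widehat\cK=0$.

\subsection{Construction of the motive}\label{ss:M}
Suppose that $V$ is nontrivial and irreducible under $\hatG^{\geom}$. Regard $\IC$ as an object of $\cM(\frG_{\le\lambda})$, and put
\[
\cC=(t,F)_!\IC\in D(S),\qquad\sM=\Gr^W_{w+1}E^0(j_!\cC).
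\]
The object $\cC$ is homogeneous, and $\widehat\cC=\Kl^V[1]$ by \eqref{eq:Kl}. This perverse sheaf is simple. By Lemma \ref{l:fourier}, $\cC$ has exactly one constituent $\cP$ with $\widehat\cP\neq0$. It lies in degree $0$, and $\widehat\cP=\Kl^V[1]$.

\begin{lemma}\label{l:M}
For each $\ell$, the realization of $\sM$ is the representation $M_\ell$ of \cite{Yun}. The motive $\sM$ is a direct summand of $\Omega(\cP)$.
\end{lemma}
\begin{proof}
Yun's module $M^V_{!,\QQ}$ is the generic stalk of the homogeneous Fourier transform of $F_!\IC[-1]$ \cite[Definition 3.1.3]{Yun}. This functor of $F_!\IC$ kills geometrically constant sheaves and is the identity on sheaves supported at $0$ \cite[Theorem A.2.1]{Yun}. So $\Gr^WM^V_{!,\QQ}$ is the realization of $E^0(j_!\cC)$. The quotient $M_\ell$ of $M^V_{!,\QQ}$ is its part of top weight $w+1$, by \cite[Lemma 2.5.4, Corollary 3.3.5]{Yun}.

Modulo $p$, the map $E^0(j_!\cC)\to E^0(j_*\cC)\cong\Omega(\cP)$ is the associated graded of $\upH^1_c(\Gm,\Kl^V)\to\upH^1_c(\AA^1,j_*\Kl^V)$. The kernel of this map is $V^{\cI_0}$, which has weights $\le w$. So $\sM$ injects into the semisimple motive $\Omega(\cP)$.
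\end{proof}

\subsection{The Tate twist}
For $\cR\in D(\Gm)$, pull $\cR[h]$ back to $\Gm\times\Gm^h$ along $(t,x)\mapsto t/(x_1\cdots x_h)$. Let $\widetilde\cR$ be the extension of this pullback by zero to $\Gm\times\AA^h$. Let $\pi(t,x)=(t,\sum x_k)$, and put $\Phi(\cR)=\pi_!\widetilde\cR\in D(S)$.

\begin{prop}\label{p:twist}
Let $\cR\in\cM(\Gm)$. Then $\widehat{\Phi(\cR)}$ is perverse, and in the Grothendieck group of motives
\[
[\Omega(\Phi(\cR))]=\LL^h\,[\omega(\cR)].
\]
\end{prop}
\begin{proof}
The object $\widetilde\cR$ is perverse. Its realization is equivariant under $\Gm^h$, whose $k$-th factor scales both $x_k$ and $t$. Lemma \ref{l:fourier} with $d=h$ shows that $\widehat{\Phi(\cR)}$ is perverse. The same lemma, with $d=h$ and $d=1$, shows that the natural map $\pi_!j_*\widetilde\cR\to j_*\Phi(\cR)$ becomes an isomorphism under $\cK\mapsto\widehat\cK$.

Let $\cN$ be the direct image with compact support of $j_*\widetilde\cR$ under $\AA^1\times\AA^h\to\AA^h$. By \eqref{eq:Ep}, \eqref{eq:Echi} and \eqref{eq:Eomega},
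\[
[\Omega(\Phi(\cR))]=[\mathbf{R}\Gamma_c(\{\textstyle\sum x_k=0\},\cN)]-[\mathbf{R}\Gamma_c(\{\textstyle\sum x_k=1\},\cN)].
\]
For $J\subset\{1,\dots,h\}$, let $O_J$ be the orbit on which exactly the coordinates in $J$ are nonzero. By equivariance, the constituents of $\cN|_{O_J}$ are pulled back from $\mathrm{Spec}\,\QQ$. Let $N_J$ be the class of the stalk of $\cN$ at a rational point of $O_J$. By inclusion and exclusion, the classes of $O_J\cap\{\sum x_k=0\}$ and $O_J\cap\{\sum x_k=1\}$ are polynomials in $\LL$ with difference $(-1)^{|J|}$. Hence
\[
[\Omega(\Phi(\cR))]=\sum_J(-1)^{|J|}N_J.
\]

The $k$-th factor of $\Gm^h$ contracts the variables $(t,x_k)$ to zero. By the contraction principle \cite{Braden}, the direct image with compact support of $j_*\widetilde\cR$ along these two variables is its $!$-restriction to $t=x_k=0$. This vanishes, because the $!$-restriction of $j_*$ to $t=0$ vanishes. So the direct image with compact support of $\cN$ along $x_k$ is zero. Taking stalks gives
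\[
N_J+(\LL-1)N_{J\cup\{k\}}=0\qquad(k\notin J).
\]
On the open orbit, smooth base change gives $N_{\{1,\dots,h\}}=(-1)^h[\omega(\cR)]$. Therefore
\[
[\Omega(\Phi(\cR))]=(-1)^h[\omega(\cR)]\sum_J(-1)^{|J|}(1-\LL)^{h-|J|}=\LL^h[\omega(\cR)].\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{th:main}\eqref{main1}}\label{ss:pf1}

\subsubsection{The irreducible case}
Keep the assumptions of \S\ref{ss:M}. Let $Y=\Gm^h\times Z$ be given by Theorem \ref{th:split}, with $Z$ smooth and affine. The largest open subset of $\frG_\lambda$ on which the birational map is an open immersion is stable under dilation. By Lemmas \ref{l:bir}(1) and \ref{l:fourier}, its complements in $\frG_{\le\lambda}$ and in $Y$ do not contribute the constituent $\cP$ to the excision sequences. So $\cP$ is a constituent of
\[
(t,F)_!\QQ_Y[h]=\Phi(s_!\QQ_Z).
\]
It is therefore a constituent of $\Phi(\cR)$ for some $\cR={}^p\upH^i(s_!\QQ_Z)$. It lies in degree $0$, since $\widehat{\Phi(\cR)}$ is perverse.

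By Lemma \ref{l:M} and the exactness of $\Omega$, the motive $\sM$ is a subquotient of $\Omega(\Phi(\cR))$. By Proposition \ref{p:twist}, every simple summand of $\sM(h)$ is then a composition factor of
\[
\omega(\cR)=\upH^i_c(\AA^1,j_*s_!\QQ_Z).
\]

Choose a smooth projective compactification $\overline Z$ of $Z$, with strict normal crossing boundary, such that $s$ extends to $\overline s:\overline Z\to\PP^1$. Put $Z^+=\overline Z-\overline s^{-1}(0)$. The description of $\omega$ as cohomology on $\PP^1-\{0\}$ gives $\omega(\cR)=\upH^i(Z^+,Z^+-Z)$.

By the excision and Gysin sequences, each composition factor of weight $n$ of this motive is a summand of $\upH^{n-2k}(B)(-k)$ with $0\le2k\le n$. Here $B$ is $\overline Z$ or an intersection of boundary components. In particular, there is no such factor if $n<0$. For $n\ge0$, the factor embeds in $\upH^n(B\times\PP^n)$. By the Lefschetz hyperplane theorem, it also embeds in $\upH^n(X')$ for a smooth $n$-dimensional linear section $X'$ of $B\times\PP^n$ defined over $\QQ$.

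The motive $\sM(h)$ is pure of weight $n$. Let $X$ be the disjoint union of one such $X'$ for each of its simple summands. Then $\sM(h)$ embeds in $\upH^n(X)$, and it is a direct summand by semisimplicity.

\subsubsection{The general case}\label{sss:general}
The group $\hatG^{\geom}$ is almost simple and simply connected. It contains a principal $\SL_2$ of $\hatG$, has Coxeter number $h$, and is the monodromy group of its own Kloosterman sheaf \cite[Theorem 2.3.2]{Yun}. Write $V|_{\hatG^{\geom}}=\bigoplus V_\mu$, with the $V_\mu$ irreducible and nontrivial. Their weights are $w_\mu=w-2k_\mu$ with integers $k_\mu\ge0$, and exactly one $k_\mu$ is zero.

Xu and Zhu proved, for every $p$, that the Kloosterman sheaf of $\hatG$ is the push-out of that of $\hatG^{\geom}$ \cite[\S1.2, \S5.1]{XZ}. So $\Kl^V\cong\bigoplus\Kl^{V_\mu}(-k_\mu)$, up to a translation of $\Gm$ that does not affect moments. Define
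\[
\sM=\bigoplus_\mu\sM^{V_\mu}(-k_\mu).
\]
Properties (a) and (b) follow from Theorem \ref{th:Yun} for the $V_\mu$. By Chebotarev's theorem, $M_\ell$ has the same semisimplification as Yun's representation. If $X_\mu$ is the variety found for $V_\mu$, we may take $X=\bigsqcup X_\mu\times\PP^{2k_\mu}$. \qed

\subsubsection{Proof of Corollary \ref{c:main}}
For every $p\ne\ell$, the eigenvalues of a lift of Frobenius at $p$ on $\upH^n(X_{\Qbar},\Ql)$ are algebraic integers \cite[Proposition A]{Ochiai}. With property (b), this gives (1). If $w=2h-1$, then $X$ is finite. If $w=2h$, then $X$ is a curve. The projector onto $\sM(h)$ is an endomorphism of the Hodge structure $\upH^1(X)$ that commutes with the Galois action. So it defines an isogeny factor of the Jacobian over $\QQ$. \qed

\section{Minimality of the dimension}
In this section we prove Theorem \ref{th:main}\eqref{main2}. We divide $\Kl^V$ by $h$ convolution factors, and compare the limits of the quotient at $0$ and at $\infty$. For the symmetric powers treated in \cite{FSY} and \cite{Qin1}, the Hodge number that we need was found there by irregular Hodge theory.

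\subsection{A virtual sheaf over $\QQ$}
On $\frG_{\le\lambda}\times\Gm^h$ consider $s=t/(x_1\cdots x_h)$ and $F'=F-\sum x_k$. Write $\IC$ also for its pullback. In the Grothendieck group of $\ell$-adic sheaves on $\mathbb{G}_{m,\QQ}$, put
\[
\cR=(-\LL)^{-h}\bigl([s_!(\IC|_{F'=0})]-[s_!(\IC|_{F'=1})]\bigr).
\]
Choose $m$ such that the sheaves involved have unipotent monodromy at $0$ and $\infty$ after pullback by the power map $[m]$. Let $\Delta=\Psi_0([m]^*\cR)-\Psi_\infty([m]^*\cR)$, where $\Psi$ denotes nearby cycles.

Fix an embedding $\Qbar\subset\overline{\QQ}_\ell$. For a virtual Hodge--Tate Galois representation $N$ of a number field, let $\HT(N)\in\ZZ[u^{\pm1}]$ be the generating polynomial of its weights at this embedding.

\begin{lemma}\label{l:Delta}
$\HT(\Delta)=0$.
\end{lemma}
\begin{proof}
The stalks of $\IC$ are sums of powers of $\LL$. By resolution of singularities, $\cR$ is therefore generically a $\ZZ[\LL^{\pm1}]$-linear combination of the total cohomologies of smooth projective families. After semistable reduction, the class of the nearby cycles of such a family is a $\ZZ[\LL]$-linear combination of the cohomologies of the closed strata of the special fiber. The same combination computes the limit Hodge structure, whose Hodge filtration has the same dimensions as that of a general fiber \cite{Steenbrink}. By \cite{Faltings}, both $\HT(\Psi_0)$ and $\HT(\Psi_\infty)$ are thus the Hodge polynomial of a general fiber.
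\end{proof}

\subsection{Proof of Theorem \ref{th:main}\eqref{main2}}\label{ss:pf2}
Reduce at a place of $\QQ(\mu_m)$ with residue field $\FF_q$ of large characteristic. Put $\cF=\Kl^V[1]$ and $\cL=\AS[1]|_{\Gm}$. For a character $\chi\ne1$, let $\cL_\chi$ be the Kummer sheaf and put $g_\chi=-\sum_x\chi(x)\psi(x)$.

Simultaneous dilation fixes $s$ and scales $F'$. So the trace function of $\cR$ is
\[
s\mapsto(-q)^{-h}\sum_{x}\cF(s\,x_1\cdots x_h)\,\psi(-x_1-\dots-x_h).
\]
Its Mellin transform at $\chi\ne1$ is $g_\chi^{-h}$ times that of $\cF$. This holds over every finite extension. So the convolution $\cL^{*h}*\cR$ differs from $\cF$ by a virtual geometrically constant sheaf.

Put $\omega'(\cK)=\mathbf{R}\Gamma(\AA^1,j_!\cK)$. Both $\omega$ and $\omega'$ kill constant and Kummer sheaves. By Deligne's theorem \cite[Theorem 3.1 and Appendix]{Katz}, both take convolutions to tensor products. Their values on $\cL$ are $\LL$ and $1$ respectively. On $\cL\otimes\cL_\chi$ with $\chi\neq1$, both have the value $g_\chi$. Finally, excision at $0$ and $\infty$ gives
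\[
\omega-\omega'=(1-\LL)(\Psi_0^{\mathrm{unip}}-\Psi_\infty^{\mathrm{unip}}).
\]

The monodromy of $\Kl^V$ is unipotent at $0$ and finite at $\infty$ \cite[\S2.3]{Yun}. For $\chi\ne1$ we therefore have
\begin{equation}\label{eq:chi}
(\omega-\omega')(\cR\otimes\cL_\chi)=(1-\LL)\,g_\chi^{-h}\,(V\otimes\chi)^{\cI_\infty}.
\end{equation}
For $\chi=1$ we have $\omega(\cF)=\LL V_{\cI_0}+M_\ell+V^{\cI_\infty}$ and $\omega'(\cF)=V^{\cI_0}+M_\ell+\LL V^{\cI_\infty}$. Summing over $\chi^m=1$ gives an identity of virtual Frobenius modules:
\begin{multline}\label{eq:Delta}
(1-\LL)\Delta=(\LL^{-h}-1)M_\ell-V^{\cI_0}+\LL^{1-h}V_{\cI_0}+(\LL^{-h}-\LL)V^{\cI_\infty}\\
+(1-\LL)\sum_{\chi^m=1,\ \chi\neq1}g_\chi^{-h}(V\otimes\chi)^{\cI_\infty}.
\end{multline}
The dimensions $d_\chi=\dim(V\otimes\chi)^{\cI_\infty}$ do not depend on the place. For $\chi\ne1$ this follows from \eqref{eq:chi} after dividing by $1-\LL$, since $\cR\otimes\cL_\chi$ is defined in characteristic zero. For $\chi=1$ it follows from \cite[Lemmas 2.5.5 and 2.5.7]{Yun}.

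We now find the Frobenius eigenvalues on the local terms. The letter $\zeta$ denotes roots of unity whose order is bounded independently of the place. Dividing a Frobenius element by $q^{w/2}$ gives the action on $V$ of an element of $\hatG$.

At $0$, this element scales a regular nilpotent element by $q^{-1}$. That determines its semisimple part up to conjugacy and the center. So a Jordan block of size $w+1-2k$ contributes the eigenvalue $\zeta q^k$ to $V^{\cI_0}$ and $\zeta q^{w-k}$ to $V_{\cI_0}$. Let $B(u)=\sum u^k$, summed over the blocks. Then $B(0)=1$ and $\deg B\le w/2$.

At $\infty$, the image of inertia is $D_1\rtimes\langle c\rangle$. Here $D_1$ is a $p$-group lying in a unique maximal torus $\hatT$, and $c\in N(\hatT)$ lifts a Coxeter element \cite[\S2.3.4]{Yun}. After multiplication by an element of $D_1$, Frobenius normalizes both $\hatT$ and $\langle c\rangle$. The normalizer of $\langle c\rangle$ in $N(\hatT)$ is finite, of order independent of $p$. So the eigenvalues on each $(V\otimes\chi)^{\cI_\infty}$ have the form $\zeta q^{w/2}$.

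Choose an even $e$ divisible by $m$ and by the orders of all the $\zeta$, and raise all eigenvalues in \eqref{eq:Delta} to the $e$-th power. The numbers $g_\chi^e$ are the values of a Hecke character of $\QQ(\mu_m)$ with Hodge--Tate weight $e\gamma_\chi$, where $0<\gamma_\chi<1$ \cite{Weil}. By Chebotarev's theorem, we obtain an identity of virtual Galois representations, in which $\Delta$ and $M_\ell$ are replaced by their $e$-th Adams operations. Apply $\HT$, replace $u^e$ by $u$, and put $P=\HT(M_\ell)$. Lemma \ref{l:Delta} gives
\begin{multline*}
(u^{-h}-1)P(u)-B(u)=-u^{w+1-h}B(u^{-1})-d_1(u^{w/2-h}-u^{w/2+1})\\
-(1-u)\sum_{\chi\ne1}d_\chi u^{w/2-h\gamma_\chi}.
\end{multline*}

Suppose $w>2h$. Then every exponent on the right is positive. By Theorem \ref{th:main}\eqref{main1}, $P$ is a polynomial divisible by $u^h$. Comparing constant terms shows that the coefficient of $u^h$ in $P$ is $B(0)=1$. By the pairing on $M_\ell$, the coefficient of $u^{w+1-h}$ is also $1$.

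It remains to prove minimality when $M_\ell\ne0$. Then $n\ge0$. If $n\le1$, the weights of $M_\ell$ lie in $\{h,h+n\}$, and the pairing exchanges $h$ and $h+n$. So in all cases both $h$ and $h+n$ are weights of $M_\ell$. The Hodge--Tate weights in the cohomology of a smooth projective variety $X'$ lie between $0$ and $\dim X'$. If a Tate twist of $M_\ell$ is a subquotient of this cohomology, then $\dim X'\ge n$. \qed

\end{document}
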